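# Spanning tight trees of large degree under minimum $d$-degree conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavez-Signé, Sanhueza-Matamala and Stein proved that every large $n$-vertex $k$-graph with minimum codegree at least $(1/2+\gamma)n$ contains every spanning tight tree of bounded degree. We strengthen this in two directions.

First, for $k\ge3$ the same hypothesis gives every spanning tight tree of maximum degree at most $cn^{1/(k-1)}$. It allows the optimal degree $cn/\log n$ if the balls of radius $k-1$ in the tree have at most $cn$ vertices.

Second, we embed all spanning tight trees of small polynomial degree under minimum $d$-degree conditions, for every $d$. This proves their conjecture that bounded-degree tight trees and tight Hamilton cycles have the same threshold, in all cases where the cycle threshold is known. For example, the vertex-degree threshold for 3-graphs is $5/9$.

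## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. Its minimum $d$-degree $\delta_d$ is the least number of edges containing a set of $d$ vertices, and $\Delta_1$ is its maximum vertex degree. A *(tight) $k$-tree* is built from one edge by repeatedly adding an edge that consists of a new vertex and $k-1$ vertices of an earlier edge.

Distances in a $k$-tree $T$ are measured in the graph joining two vertices when they share an edge. Let $b_r(T)$ be the largest number of vertices within distance $r$ of one vertex. Then $\Delta_1(T)\le b_1(T)$ and $b_r(T)\le (k\Delta_1(T))^r$.

Let $\mathrm{st}_d(k)$ be the infimum of those $\delta$ such that, for each fixed $\Delta$, every large $n$-vertex $k$-graph with $\delta_d\ge\delta\binom{n-d}{k-d}$ contains every $n$-vertex $k$-tree with $\Delta_1\le\Delta$. Define $\mathrm{hc}_d(k)$ in the same way for tight Hamilton cycles.

### Previous results

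Komlós, Sárközy and Szemerédi showed that graphs of minimum degree $(1/2+\gamma)n$ contain all spanning trees of bounded degree [4], and later all those of degree at most $cn/\log n$ [5].

Pavez-Signé, Sanhueza-Matamala and Stein [10] proved $\mathrm{st}_{k-1}(k)=1/2$. They asked whether the degree of the tree may grow with $n$. They also conjectured that $\mathrm{st}_d(k)=\mathrm{hc}_d(k)$ for all $1\le d<k$.

To my knowledge, theirs is still the best result for general tight trees. Later work treats loose trees [2, 11] and expansions of graph trees [13]. The bandwidth theorem of Lang and Sanhueza-Matamala [7] embeds blow-ups of tight cycles with clusters of size $(\log\log n)^c$, so it only covers trees of diameter $n^{1-o(1)}$.

For odd $\ell$ put $q_\ell=1-2^{-\ell}\binom{\ell}{(\ell-1)/2}$. The known cycle thresholds are:

- $\mathrm{hc}_{k-1}(k)=1/2$, by Rödl, Ruciński and Szemerédi [15];
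- $\mathrm{hc}_{k-2}(k)=5/9$, by [14] for $k=3$ and by [6, 12] in general;
- $\mathrm{hc}_{k-3}(k)=5/8$, by Lang, Schacht and Volec [8];
- $\mathrm{hc}_{k-\ell}(k)=q_\ell$ for odd $\ell$ and $k\ge\lceil \ell(3-2q_\ell)\rceil$, by Lin, Wang, Zhang and Zhou [9].

We use the following notion from [7]. A set of edges is *tightly connected* if it is connected under the relation of sharing $k-1$ vertices. A *tight component* is a maximal such set. A *closed tight walk* is a cyclic sequence of vertices in which any $k$ consecutive terms form an edge.

The *framework threshold* $\mathrm{hf}_d(k)$ is the infimum of those $\delta$ for which the following holds for all large $s$. To every $s$-vertex $k$-graph $G$ with $\delta_d(G)\ge\delta\binom{s-d}{k-d}$ one can assign $F(G)\subseteq G$ so that:

- **(F1)** $F(G)$ is a tight component covering all vertices of $G$;
- **(F2)** $F(G)$ has a perfect fractional matching;
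- **(F3)** $F(G)$ contains a closed tight walk of length $1 \bmod k$;
- **(F4)** $F(G)\cup F(G')$ is tightly connected whenever $G$ and $G'$ arise by deleting different vertices from one $(s+1)$-vertex $k$-graph.

In each of the four cases above, $\mathrm{hf}_d(k)=\mathrm{hc}_d(k)$. The first three are in [7, §2], and the result of [9] is proved by constructing such a framework. In general, $\mathrm{hc}_d(k)\le \mathrm{hf}_d(k)\le 1-\frac1{2(k-d)}$ by [7].

### New results

**Theorem 1.1.** For all $k\ge2$ and $\gamma>0$ there is $c>0$ such that the following holds for large $n$. Every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(1/2+\gamma)n$ contains every $n$-vertex $k$-tree $T$ with
$$\Delta_1(T)\le cn/\log n\qquad\text{and}\qquad b_{k-1}(T)\le cn .$$
If $\delta_{k-1}(H)\ge(1-2^{-k}+\gamma)n$, the second condition can be omitted.

For $k\ge3$, both conditions hold whenever $\Delta_1(T)\le c'n^{1/(k-1)}$, for a suitable $c'>0$. For $k=2$, Theorem 1.1 is the theorem of [5].

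**Theorem 1.2.** For all $1\le d<k$ and $\gamma>0$ there are $r\in\mathbb N$ and $c>0$ such that the following holds for large $n$. Every $n$-vertex $k$-graph $H$ with
$$\delta_d(H)\ge(\mathrm{hf}_d(k)+\gamma)\binom{n-d}{k-d}$$
contains every $n$-vertex $k$-tree $T$ with $b_r(T)\le cn/\log n$. In particular, it contains every one with $\Delta_1(T)\le n^{1/(2r)}$.

**Corollary 1.3.** We have $\mathrm{st}_d(k)\le\mathrm{hf}_d(k)\le1-\frac1{2(k-d)}$ for all $1\le d<k$. Moreover,
$$\mathrm{st}_{k-2}(k)=\tfrac59\quad(k\ge3),\qquad \mathrm{st}_{k-3}(k)=\tfrac58\quad(k\ge4),$$
and $\mathrm{st}_{k-\ell}(k)=q_\ell$ for odd $\ell$ and $k\ge\lceil\ell(3-2q_\ell)\rceil$. So the conjecture of [10] holds in all these cases.

The order $n/\log n$ is best possible in both theorems (Proposition 6.1). Two questions remain open. I do not know whether the condition on $b_{k-1}$ can be dropped at codegree $(1/2+\gamma)n$ when $k\ge3$. I also do not settle the conjecture where $\mathrm{hc}_d(k)$ is unknown.

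Both theorems follow from one embedding theorem, proved in Section 3 without a regularity lemma. Absorption by switching vertices of the tree comes from [1, 10], and chains of switchings appear in [13]. Reservoirs are used as in [15], and applying frameworks to small random subsets follows [7]. To handle large degrees, we build the absorber by the multiplicative weights method and control the unused vertices by a potential function.

## 2. Preliminaries

Throughout, $V=V(H)$ and $n=|V|$ is large. An *ordered edge* is a $k$-tuple whose entries form an edge. The tuple $e[i\to v]$ is $e$ with its $i$th entry replaced by $v$. A *mixture* of $k$-tuples $e,f$ is a tuple whose $i$th entry is $e_i$ or $f_i$ for each $i$. A *Latin square* of orderings of an edge is a list of $k$ orderings in which each vertex takes each position once.

We use McDiarmid's inequality: a function of $m$ independent variables, each affecting it by at most $b$, deviates from its mean by at least $a$ with probability at most $2\exp(-2a^2/(mb^2))$.

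### Trees and pieces

Fix a construction of a $k$-tree $T$, and call its first edge the *root*. Every other edge has a *new vertex* and a *parent* edge containing its other $k-1$ vertices. This makes $E(T)$ the node set of a rooted tree, the *skeleton*. The edges containing any given vertex form a subtree of the skeleton.

Colour the root's vertices $1,\dots,k$. Give each new vertex the colour of the vertex it replaces in the parent. Each edge then has one vertex of each colour, and we order it by colour.

A *piece* is a subtree of the skeleton, regarded as a $k$-tree rooted at its top edge. Its vertices outside the root are exactly the new vertices of its non-root edges. Their number is the *size* of the piece.

**Lemma 2.1.** For $m\in\mathbb N$, a piece $P$ of size $z$ can be cut into at most $z/m+1$ pieces, each of size between $1$ and $2m$, so that every non-root edge of $P$ is a non-root edge of exactly one of them. They can be ordered so that the root of each is the root of $P$ or a non-root edge of an earlier one.

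*Proof.* Take a lowest node with at least $m$ proper descendants. Each branch below it has at most $m$ nodes, so some of these branches have between $m$ and $2m$ nodes in total. Together with the chosen node they form a piece. Delete these branches and repeat. What finally remains is the last piece, unless it has size $0$. Order the pieces by the depth of their roots. ∎

A *marked tree* is a rooted, coloured $k$-tree $P$ with a set of marked edges that includes the root. A vertex is *$r$-far* if its distance in $P$ from every vertex of every marked edge exceeds $r$. Otherwise it is *$r$-near*.

### Boxes

A *box* is an element $X=(X_1,\dots,X_p)$ of $(V^q)^p$. A *transversal* of $X$ is a $p$-tuple obtained by choosing one entry from each $X_j$.

**Lemma 2.2.** If $\mathcal P\subseteq V^p$ has density $\sigma$, then the boxes all of whose transversals lie in $\mathcal P$ have density at least $\sigma^{q^p}$.

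*Proof.* Replace the coordinates one at a time by $q$ independent copies. Each time, apply Jensen's inequality to $x\mapsto x^q$. ∎

**Lemma 2.3.** Let $P$ be a rooted $k$-tree whose skeleton is partitioned into subtrees, called *cells*. Let $W$ be the set of vertices outside the root. Let $\psi:W\to[p]$ take each value at most $q$ times on the vertices of any cell. Suppose that $\mathcal B\subseteq(V^q)^p$ has density at least $\sigma$ and $|W|\le\sigma n/(pq)$.

Then there is an injection $\phi:W\to V$ with the following property. For each cell there is $X\in\mathcal B$ such that $\phi(v)$ is an entry of $X_{\psi(v)}$ for every $v\in W$ in that cell.

*Proof.* A box has $pq$ slots. A *line* consists of the $n$ boxes that agree outside one given slot. While some line contains at least one but fewer than $\sigma n/(pq)$ members of $\mathcal B$, delete these members. There are $pq\,n^{pq-1}$ lines, so some boxes survive.

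Process the cells from the top down. For each cell we find a surviving box in which each of its vertices $v\in W$ has its own slot in $X_{\psi(v)}$, holding $\phi(v)$.

Start with the box of the parent cell, or with any surviving box for the top cell. All previously embedded vertices of the current cell lie in the parent cell, and they keep their slots. For each remaining vertex $v$, take a slot of $X_{\psi(v)}$ not assigned to another vertex of the current cell. At least $\sigma n/(pq)\ge|W|$ values in this slot give a surviving box. Choose an unused one as $\phi(v)$. ∎

## 3. A general embedding theorem

Let $\mathcal Q$ be a non-empty family of ordered edges of $H$. Let $e\in\mathcal Q$, and let $x$ be a tuple of distinct vertices outside $e$. An *$(e,x)$-map* of a marked tree is a homomorphism to $H$ that sends the root to $e$, all other vertices to entries of $x$, and all marked edges to members of $\mathcal Q$.

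For $u\in V$ and $Y\subseteq V$, a tree vertex $a$ *serves* $(u,Y)$ under a map $\psi$ if
$$\psi(a)\in Y\quad\text{and}\quad \psi(E\setminus\{a\})\cup\{u\}\in E(H)\ \text{ for every edge }E\ni a .$$
In an embedding, such a vertex can be moved to $u$ if $u$ is unused. This frees a vertex of $Y$.

We need three more definitions.

- A tuple $x$ is an *$r$-switcher* for $(e,i,u,Y)$ if every marked tree has an $(e,x)$-map under which all $r$-far vertices of colour $i$ serve $(u,Y)$.
- A tuple $x$ is an *$r$-connector* from $e$ to an ordered edge $g$ if every marked tree has an $(e,(g,x))$-map that, for each $i$, sends all $r$-far vertices of colour $i$ to $g_i$. In particular, the entries of $e,g,x$ are all distinct.
- Given $\mathcal E\subseteq E(H)$, a tuple is *balanced* if its entries are distinct and, for every real weighting of them, they contain an edge of $\mathcal E$ whose mean weight is at least that of the tuple.

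**Theorem 3.1.** Fix $k\ge 2$, positive integers $r_1,r_2,p_1,p_2,s$, and $\alpha\in(0,1)$. Let $\mathcal H$ be a class of $k$-graphs, each equipped with a non-empty family $\mathcal Q$. Suppose that (S) and (C) hold.

**(S)** For every large $H\in\mathcal H$, every $e\in\mathcal Q$ and every $i\in[k]$, there are sets
$$\{v:e[i\to v]\in\mathcal Q\}=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_s=V$$
such that, for all $j\in[s]$, $u\in Y_j\setminus Y_{j-1}$, $e'\in\mathcal Q$ and $i'\in[k]$, at least $\alpha n^{p_1}$ tuples in $V^{p_1}$ are $r_1$-switchers for $(e',i',u,Y_{j-1})$.

**(C)** For every $\xi>0$ there are $t\ge k$ and $\rho>0$ such that every large $H\in\mathcal H$ has a set $\mathcal E\subseteq E(H)$ satisfying:

- **(C1)** If $e\in\mathcal Q$ and $g\in\mathcal E$ are disjoint, there is a Latin square of orderings of $g$, each having at least $\rho n^{p_2}$ $r_2$-connectors in $V^{p_2}$ from $e$.
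- **(C2)** If $|U|\ge(1-\alpha)n$, then at most a $\xi$-fraction of $U^t$ is unbalanced.

Then there is $c>0$ such that every large $H\in\mathcal H$ contains every $n$-vertex $k$-tree $T$ with $b_{r_1}(T)\le cn/\log n$ and $b_{r_2}(T)\le cn$.

Fix the sets in (S), and call the pairs $(u,Y_{j-1})$ occurring there *requests*. There are at most $kn^{k+1}$ requests.

The *type* of a tuple records which $k$-tuples of positions give ordered edges, and which give members of $\mathcal Q$. Its type *relative to* $(u,Y)$ also records which positions lie in $Y$, and which $(k-1)$-sets of positions form an edge with $u$. The number of types is bounded in terms of $k$ and the length.

If $(e,x)$ and $(e,x')$ have the same type, an $(e,x)$-map transfers position by position to an $(e,x')$-map. If their types relative to two requests agree, serving transfers too.

**Lemma 3.2.** There is $\pi=\pi(k,p_1,\alpha)\in(0,1)$ with the following property. Let $\nu$ be a probability distribution on the requests, let $e\in\mathcal Q$, and let $Z\subseteq V$ with $|Z|\le\pi n$. Let $P$ be a marked tree of size at most $\pi n$. Let $A$ be a set of $r_1$-far vertices of one colour $i$, each of degree at most $4k$.

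Then $P$ has an embedding that sends the root to $e$, the other vertices outside $Z$, and the marked edges into $\mathcal Q$, and under which each $a\in A$ serves a set of requests of $\nu$-measure at least $\pi$.

*Proof.* Put $p=p_1$ and $q=5k$. Let $K$ bound the number of relative types of $(k+p)$-tuples, and set
$$\sigma=\frac1{2K}\Big(\frac{\alpha}{2K}\Big)^{q^p},\qquad \pi=\frac{\sigma}{pq}.$$
For each request $\omega=(u,Y)$, at least $\alpha n^p/2$ switchers $x$ for $(e,i,u,Y)$ avoid $Z$. Among them choose a family $\mathcal P_\omega$ of at least $\alpha n^p/(2K)$ for which $(e,x)$ has one fixed type relative to $\omega$. This type is the same for all requests in some set $\Omega$ with $\nu(\Omega)\ge1/K$.

Take the map of $P$ supplied by one switcher of this type. Regard it as a map $\psi$ from the non-root vertices to the positions $[p]$. It works for every $x\in\mathcal P_\omega$ with $\omega\in\Omega$.

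For a box $X\in(V^q)^p$, let $\Omega(X)$ be the set of $\omega\in\Omega$ for which all transversals of $X$ lie in $\mathcal P_\omega$. By Lemma 2.2, the mean of $\nu(\Omega(X))$ is at least $2\sigma$. So $\mathcal B=\{X:\nu(\Omega(X))\ge\sigma\}$ has density at least $\sigma$.

For each $a\in A$, let the edges containing $a$ form a cell. These cells are disjoint because $A$ has one colour, and each has at most $5k$ vertices. Let every other edge be its own cell. Apply Lemma 2.3, and send the root to $e$.

Consider an edge $E$ in a cell with box $X$. Since $\psi$ is injective on the non-root vertices of $E$, their images extend to a transversal of $X$. This transversal lies in $\mathcal P_\omega$ for every $\omega\in\Omega(X)$. Hence these images avoid $e\cup Z$, and $E$ is sent to an edge, which is in $\mathcal Q$ if $E$ is marked. For the same reason, if the cell belongs to $a\in A$, then $a$ serves every request in $\Omega(X)$. ∎

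### Proof of Theorem 3.1

**Constants.** Put
$$\mu=\frac{\min(\pi,\alpha)}{10},\qquad \eta=\frac{\pi\mu}{40ks},\qquad \xi=\frac\eta4 .$$
Take $t,\rho,\mathcal E$ from (C), and put $\varepsilon=\eta/(40t)$. Choose $\beta>0$ sufficiently small in terms of all these constants, and put $c=\beta^2/(4k)$.

**Cutting the tree.** Apply Lemma 2.1 to $T$ with $m=\lceil\beta n\rceil$. In the resulting list, take an *initial* segment of total size between $\mu n$ and $2\mu n$, and a *final* segment of total size between $3\eta n$ and $4\eta n$. Call the other pieces *middle*. Cut each initial piece further, using Lemma 2.1 with $m_1=\lceil\beta n/\log n\rceil$. From now on, "initial piece" means one of these smaller pieces.

In each piece, mark its root and every edge that is the root of another piece. There are at most $(\log n)/\beta$ pieces, and hence at most $2(\log n)/\beta$ marks. The middle pieces carry at most $4/\beta$ marks. By the choice of $c$:

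- the initial pieces have at most $\beta n$ $r_1$-near vertices in total;
- the middle pieces have at most $\beta n$ $r_2$-near vertices in total.

If a vertex of a piece lies in none of its marked edges, then all edges of $T$ containing it are unmarked edges of that piece. Indeed, these edges form a subtree of the skeleton, and such a subtree can leave the piece only through a marked edge.

**The reservoir.** Put each vertex in a set $R$ independently with probability $\eta$. By McDiarmid's inequality and a union bound, we can fix $R$ so that $|R|\le2\eta n$ and the following holds. Every pair of ordered edges with at least $\rho n^{p_2}$ $r_2$-connectors has at least $\frac12\rho(\eta n)^{p_2}$ of them inside $R$.

Send the root of $T$ to any member of $\mathcal Q$. We embed the pieces in order, always sending marked edges into $\mathcal Q$.

**Step 1: the initial pieces.** An initial piece of size $z$ has at most $2z$ edges, so at most $z/2$ of its vertices have degree above $4k$ in it. In each initial piece $P$, let $A_P$ be a largest one-coloured set of $r_1$-far vertices of degree at most $4k$. Put $A=\bigcup_P A_P$. Then
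$$|A|\ge(\mu/2-\beta)n/k\ge\mu n/(3k),$$
and no edge of $T$ contains two vertices of $A$.

For a request $\omega$, let $N_\omega$ be the number of already embedded vertices of $A$ that serve it. Put
$$\Psi=\sum_\omega\exp(-N_\omega/(2m_1)).$$
Embed the next initial piece $P$ by Lemma 3.2, with $\nu(\omega)$ proportional to $\exp(-N_\omega/(2m_1))$. Take $Z$ to consist of $R$ and the used vertices, so $|Z|\le3\mu n$.

Each $N_\omega$ increases by at most $2m_1$, and the $\nu$-average increase is at least $\pi|A_P|$. Since $\exp(-x)\le1-x/2$ on $[0,1]$, the sum $\Psi$ is multiplied by at most $\exp(-\pi|A_P|/(4m_1))$. Initially $\Psi\le kn^{k+1}$. So after the last initial piece, every request satisfies
$$N_\omega\ge\frac{\pi|A|}2-2m_1\log(kn^{k+1})\ge\frac{\pi\mu n}{8k}>4s\eta n. \tag{1}$$

**Step 2: the middle pieces.** Let $U$ be the current set of unused vertices outside $R$. At least $3\eta n$ vertices of $T$ stay unembedded during this step, so $|U|\ge\eta n$ throughout. Let $\Phi(U)$ be the fraction of unbalanced tuples in $U^t$. Initially $\Phi(U)\le\xi$, by (C2).

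We embed each middle piece so that only its $r_2$-near vertices can go to $R$, and so that
$$\Phi(U\setminus Z)\,|U\setminus Z|\le\Phi(U)\,|U|+5t\varepsilon|Z|+2t\ell. \tag{2}$$
Here $Z$ is the subset of $U$ used by the piece, and $\ell$ is its number of $r_2$-near vertices. Summing (2) over the earlier pieces gives
$$\Phi(U)|U|\le(\xi+5t\varepsilon+2t\beta)n\le\eta n/2 .$$
So when we come to the next piece $P$, we have $\Phi:=\Phi(U)\le1/2$, and at most $k+\beta n$ vertices of $R$ are used. Write $N=|U|$.

*Many edges have large weight.* Let $x$ be uniform in $U^t$. For $u\in U$ put
$$w(u)=\Pr(x\text{ is unbalanced}\mid x_1=u).$$
Then $w$ has mean $\Phi$. The $t$ functions $w(x_i)-\Phi$ are orthogonal. Each has squared norm $\operatorname{Var}w$, and each has inner product $\operatorname{Var}w$ with the centred indicator of being unbalanced. Bessel's inequality gives $t\operatorname{Var}w\le\Phi(1-\Phi)$. Therefore
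$$\mathbb E[w(x_i)\mid x\text{ balanced}]=\frac{\mathbb E[w(1-w)]}{1-\Phi}=\Phi-\frac{\operatorname{Var}w}{1-\Phi}\ge\Big(1-\frac1t\Big)\Phi .$$

Put $\kappa=(1-1/t)\Phi-2\varepsilon$. As $0\le w\le1$, at least an $\varepsilon$-fraction of the balanced tuples have mean weight at least $\kappa+\varepsilon$. Each of them contains an edge of $\mathcal E$ with mean weight at least $\kappa+\varepsilon$. An edge lies in at most $t^kN^{t-k}$ tuples, so $U$ contains at least $\varepsilon(\eta n)^k/(2t^k)$ such edges.

*Embedding the piece.* Let $e\in\mathcal Q$ be the image of the root of $P$. Let $n_i$ be the number of $r_2$-far vertices of colour $i$ in $P$. For each edge just found, averaging over its Latin square from (C1) gives an ordering $g$ with
$$\sum_i n_iw(g_i)\ge(\kappa+\varepsilon)\sum_i n_i .$$
Since $\beta$ is small, at least $\frac14\rho(\eta n)^{p_2}$ connectors $x$ from $e$ to $g$ consist of unused vertices of $R$.

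Classify these tuples $(g,x)$ by the type of $(e,g,x)$ and by the integers $\lfloor w(g_i)/\varepsilon\rfloor$. Some class has density at least $\sigma$ in $V^{k+p_2}$, where $\sigma>0$ depends only on $k,p_2,t,\rho,\eta,\varepsilon$. Take the map of $P$ supplied by one member of this class, regarded as a map to positions. Apply Lemma 2.3 to the class, with $q=1$ and single edges as cells. This is allowed because $P$ has size at most $3\beta n$.

As in Lemma 3.2, we obtain an embedding of $P$ with root $e$ and with marked edges in $\mathcal Q$. Its non-root vertices go to unused vertices. Each far vertex of colour $i$ goes to the $i$th entry of a member of the class. So the far vertices go to $U$, and their images have total weight at least $\kappa\sum_i n_i$. Since $0\le|Z|-\sum_i n_i\le\ell$ and $\kappa\le1$,
$$\sum_{u\in Z}w(u)\ge\kappa|Z|-\ell .$$

*The change in potential.* Put $y=|Z|/N$. Then $y\le3\beta/\eta\le\varepsilon/t$. Bonferroni's inequality, applied to the unbalanced tuples that meet $Z$, gives
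$$\begin{aligned}\Phi(U\setminus Z)(1-y)^t&\le\Phi-\frac tN\sum_{u\in Z}w(u)+\binom t2y^2\\&\le\Phi\,(1-(t-1)y)+\frac52t\varepsilon y+\frac{t\ell}N .\end{aligned}$$
We have $(1-y)^{t-1}\ge1-(t-1)y\ge1/2$. Dividing by $(1-y)^{t-1}$ and multiplying by $N$ proves (2).

**Step 3: the final pieces.** At most $4\eta n$ edges remain. We embed them one at a time, parents first, each to a member of $\mathcal Q$. Neither these edges nor their parents contain a vertex of $A$.

Suppose the next edge has a new vertex of colour $i$, and its parent has image $e\in\mathcal Q$. Take the sets $Y_j$ for $(e,i)$ from (S), and take any unused vertex $u$.

If $u\in Y_j\setminus Y_{j-1}$ with $j\ge1$, choose a vertex $a\in A$ that serves $(u,Y_{j-1})$ and has not yet been moved. Move it to $u$. No neighbour of $a$ is ever moved, so we still have an embedding, and a vertex of $Y_{j-1}$ is now unused. After at most $s$ such moves, a vertex of $Y_0$ is unused. Send the new vertex there.

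We make at most $4s\eta n$ moves in total, so by (1) a suitable $a$ always exists. This completes the embedding of $T$. ∎

## 4. Codegree: proof of Theorem 1.1

Let $\mathcal Q$ consist of all ordered edges, and let $\mathcal E=E(H)$. Any two $(k-1)$-sets have at least $2\gamma n$ common neighbours. We verify the hypotheses of Theorem 3.1 with
$$s=r_1=1,\qquad r_2=k-1,\qquad p_1=p_2=p:=k+k^2+\dots+k^{3k},\qquad\alpha=\gamma^p/2 .$$
This proves the first statement of Theorem 1.1, since $b_1(T)\le k\Delta_1(T)$.

### Maps from procedures

We describe switchers and connectors by procedures that read a word of colours. A procedure maintains an ordered edge $z$, initially $e$, and some further data. On reading $j$, it may change only the $j$th entry of $z$. It always does so at the first occurrence of $j$.

For a non-root edge $E$ of a marked tree, feed the procedure the colours of the new vertices along the skeleton path from the root to $E$. If the new vertex of $E$ has colour $j$, send it to the resulting $z_j$. By induction, $E$ is sent to $z$. So this is a homomorphism.

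In both procedures below, at most $3k$ letters of any word change the state. Such a move may ask for a *fresh* vertex, from a set of size at least $2\gamma n$ determined by the state and the letter.

Index the entries of $x\in V^p$ by the non-empty words of length at most $3k$. A move uses the entry indexed by the sequence of state-changing letters up to and including that move. Choose the entries in order of word length, distinct and outside $e$ (and outside $g$ for connectors). Entries that are never requested are otherwise arbitrary. This gives at least $(\gamma n)^p$ suitable tuples $x$.

### Condition (S)

Here $Y:=Y_0$ is the neighbourhood of a $(k-1)$-set, and we take $Y_1=V$. We construct switchers for any $(e,i,u,Y)$.

Maintain a second ordered edge $z'$, initially any one with $z'_i=u$. Act only at the first occurrence of each colour $j$:

- If $j=i$, replace $z_i$ by a fresh $v\in Y$ such that $z[i\to v]$ is an edge.
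- If $j\ne i$, choose a fresh $v$ such that $z[j\to v]$ and $z'[j\to v]$ are edges, and make both replacements.

Once all colours have occurred, $z_i\in Y$ and $z[i\to u]=z'$ is an edge. An edge containing a $1$-far vertex is disjoint from the root, so all colours occur on the path to it. Hence every $1$-far vertex of colour $i$ serves $(u,Y)$.

### Condition (C1)

We construct $(k-1)$-connectors from $e$ to every ordered edge $g$ disjoint from it.

Maintain a set $J$ of *finished* colours, with $z_j=g_j$ for $j\in J$. There may also be one *pending* colour $i\notin J$, for which $z[i\to g_i]$ is an edge. Initially no colour is finished or pending. On reading $j$, act as follows.

- **(a)** If $j\in J$, do nothing.
- **(b)** If $j$ is pending, replace $z_j$ by $g_j$ and add $j$ to $J$. If exactly one colour is now unfinished, it becomes pending; this is valid because $g$ is an edge. Otherwise no colour is pending.
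- **(c)** If $j\notin J$ and no colour is pending, make the least colour $i\notin J\cup\{j\}$ pending. Replace $z_j$ by a fresh $v$ such that $z[j\to v]$ and $z[j\to v][i\to g_i]$ are both edges.
- **(d)** If $j\notin J$ and some $i\ne j$ is pending, replace $z_j$ as in (c) if this is the first occurrence of $j$. Otherwise do nothing.

Each of (b), (c) and (d) changes the state at most $k$ times. Each fresh vertex is a common neighbour of two $(k-1)$-sets.

Consider a skeleton path from the root, with new vertices $v_1,v_2,\dots$ of colours $j_1,j_2,\dots$. Put $\tau_0=1$. Let $\tau_h$ be the first $\tau$ for which $j_{\tau_{h-1}},\dots,j_\tau$ include all colours, with $\tau_h=\infty$ if there is none.

*If $\tau<\tau_h$, then $v_\tau$ is within distance $h$ of the root.* Indeed, suppose $\tau_{h-1}\le\tau<\tau_h$. Some colour is missing from $j_{\tau_{h-1}},\dots,j_\tau$. So the edge introducing $v_\tau$ contains a root vertex or some $v_{\tau'}$ with $\tau'<\tau_{h-1}$. The claim follows by induction on $h$.

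*If $\tau_h<\infty$ and $J\neq[k]$ after time $\tau_{h-1}$, then a move (b) occurs in $(\tau_{h-1},\tau_h]$.* Put $j=j_{\tau_{h-1}}$. Every other colour occurs in this interval. If a colour is pending just after time $\tau_{h-1}$, it differs from $j$, so it is read in the interval. Otherwise $j\in J$ and at least two colours are unfinished. The first of them to be read makes another one pending, and that one is read later in the interval.

Hence $|J|\ge k-1$ after time $\tau_{k-1}$. Once $|J|\ge k-1$, all moves are of type (a) or (b). The move at time $\tau_{k-1}$ is also of one of these types, since either $|J|\ge k-1$ already or this move enlarges $J$. So $v_\tau$ is sent to $g_{j_\tau}$ whenever $\tau\ge\tau_{k-1}$. By the first claim, this covers every $(k-1)$-far vertex. Thus (C1) holds with $\rho=\gamma^p$.

### Condition (C2)

If $|U|\ge(1-\alpha)n$, every $(k-1)$-set has at least $(1/2+\gamma/2)|U|$ neighbours in $U$. Take $t$ large. With probability at least $1-\xi$, a random tuple in $U^t$ has distinct entries and induces a $k$-graph of minimum codegree at least $t/2$.

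Such a tuple is balanced. Order its entries by decreasing weight. The first $k-1$ form an edge with the entry in some position $j\le t/2+1$. For every $h$, the proportion of this edge among the first $h$ entries is at least $h/t$, because $t\geq k$ and $(k-1)/k\ge1/2$. By summation by parts, its mean weight is at least that of the tuple.

### Larger codegree

Suppose $\delta_{k-1}(H)\ge(1-2^{-k}+\gamma)n$. Given disjoint ordered edges $e,g$, choose new vertices $x_1,\dots,x_k$ in turn so that all mixtures of $e,x$ and all mixtures of $g,x$ are edges. Each $x_j$ must be a common neighbour of at most $2^k$ sets, so it has at least $\gamma n$ choices.

Send the vertices at distance $1$ from the root to $x$, and those further away to $g$, according to colour. This shows that $x$ is a $1$-connector. So Theorem 3.1 applies with $r_2=1$ and $p_2=k$, which proves the second statement. ∎

## 5. Minimum $d$-degree: proof of Theorem 1.2

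For ordered edges of a given $k$-graph, write $f\sim f'$ if one can pass from $f$ to $f'$ through ordered edges, changing one entry at a time.

**Lemma 5.1.** Let $G$ be tightly connected and contain a closed tight walk of length $1\bmod k$. For every ordered edge $f$ and every edge $g$ of $G$, there is a Latin square of orderings of $g$, all equivalent to $f$.

*Proof.* For a permutation $\sigma$ write $(f\sigma)_i=f_{\sigma(i)}$. Then $f\sim f'$ implies $f\sigma\sim f'\sigma$.

Let $h$ consist of $k$ consecutive terms of the closed walk. Go once round the walk, always replacing the oldest entry by the next vertex. As the length is $1\bmod k$, we obtain $h\sim h\tau$ for a $k$-cycle $\tau$. Hence $h\sim h\tau^j$ for all $j$.

By tight connectivity, $f\sim h\sigma$ for some $\sigma$, and $h\sim g'$ for some ordering $g'$ of $g$. Then $f\sim h\tau^j\sigma\sim g'\tau^j\sigma$. The orderings $g'\tau^j\sigma$ with $0\le j<k$ form a Latin square. ∎

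### Central sets and rich edges

Put $\delta=\mathrm{hf}_d(k)$. Fix $s$ large in terms of $k$ and $\gamma$, and a framework $F$ on $s$ vertices for relative degree $\delta+\gamma/2$. Call an $s$-set $S\subseteq V$ *good* if
$$\delta_d(H[S])\ge(\delta+\gamma/2)\binom{s-d}{k-d},$$
and then write $F(S)=F(H[S])$.

**(G)** *Suppose at most two entries of an $s$-tuple are prescribed distinct vertices, and the others are independent and uniform in $V$. Then the entries form a good $s$-set with probability at least $1-s^{-4}$.*

To see this, note that repeated entries have probability $o(1)$. Fix $d$ positions, and condition on their entries and on the prescribed ones. The number of $(k-d)$-sets of remaining positions that complete an edge has mean at least $(\delta+3\gamma/4)\binom{s-d}{k-d}$. One entry affects it by at most $s^{k-d-1}$. McDiarmid's inequality and a union bound give failure probability at most $s^d\exp(-\Omega(s))+o(1)$.

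Two disjoint good sets $S,S'$ are *joined* if $F(S)$ and $F(S')$ lie in one tight component of $H[S\cup S']$. A good set is *central* if it is joined to at least two thirds of all $s$-sets.

**(Z)** *Any fixed vertex $u$, together with $s-1$ independent uniform vertices, forms a central set with probability at least $1-s^{-2}$.*

Indeed, call this tuple $x$, and let $x'$ be an independent uniform $s$-tuple. By (G), with probability at least $1-2s^{-3}$ the $2s$ entries are distinct and all the sets $\{x'_1,\dots,x'_j,x_{j+1},\dots,x_s\}$, for $0\le j\le s$, are good. In that case (F4) shows that $x$ and $x'$ are joined. If $x$ does not form a central set, they fail to be joined with conditional probability at least $1/3$. So this happens with probability at most $6s^{-3}\le s^{-2}$.

An edge is *$\theta$-rich* if it lies in $F(S)$ for at least $\theta n^{s-k}$ central sets $S$. Summing over the edges that are not $\theta$-rich gives:

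**(R)** *For at most $\theta n^s$ central sets $S$ does $F(S)$ contain an edge that is not $\theta$-rich.*

### The family $\mathcal Q$

Put $\theta_0=1/(4\,s!)$. By (Z) there are at least $2\theta_0n^s$ central sets. By (R), at least $\theta_0n^s$ of them contain a $\theta_0$-rich edge. So there are at least $\theta_0n^k$ such edges. Start with the family of all their orderings.

Call $e'$ a *partner* of $e$ if all mixtures of $e,e'$ are in the current family. By Lemma 2.2, there are initially at least $\theta_0^{2^k}n^{2k}$ ordered pairs of partners.

Put $\rho_0=2^{-k-1}\theta_0^{2^k}$, and repeatedly delete any member with fewer than $\rho_0n^k$ partners. A pair having $e$ as a mixture arises from a pair $(e,e')$ by swapping entries in some positions. So each deletion destroys at most $2^k\rho_0n^k$ pairs, and a non-empty family $\mathcal Q$ survives.

Each $e\in\mathcal Q$ has at least $\rho_0n^k$ partners. In particular,
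$$|\{v:e[i\to v]\in\mathcal Q\}|\ge\rho_0n\qquad\text{for all }e\in\mathcal Q,\ i\in[k]. \tag{3}$$

Put $L=(3s)^k$. We verify the hypotheses of Theorem 3.1 with $r_2=L$, $r_1=L+1$, $p_2=3s-k$ and $p_1=3s$.

**Lemma 5.2.** For every $\theta>0$ there is $\rho(\theta)>0$ such that (C1) holds with $\rho=\rho(\theta)$ when $\mathcal E$ is the set of $\theta$-rich edges.

*Proof.* Given disjoint $e\in\mathcal Q$ and $g\in\mathcal E$, choose in turn:

1. a partner $e'$ of $e$, disjoint from $e\cup g$, in at least $\rho_0n^k/2$ ways;
2. a central $S_1$ with $e'\in F(S_1)$, disjoint from $e\cup g$, in at least $\theta_0n^{s-k}/2$ ways;
3. a central $S_2$ with $g\in F(S_2)$, disjoint from $e\cup S_1$, in at least $\theta n^{s-k}/2$ ways;
4. a set $S_3$ joined to both $S_1$ and $S_2$, disjoint from $e$, in at least $\frac14\binom ns$ ways.

List $e'$, $S_1\setminus e'$, $S_2\setminus g$ and $S_3$ as a tuple $x\in V^{p_2}$. Different choices give different tuples.

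The edges $e'$ and $g$ lie in one tight component of $H[S_1\cup S_2\cup S_3]$. This component contains $F(S_1)$, so Lemma 5.1 applies to it by (F3). It gives a Latin square of orderings $g'$ of $g$ with $e'\sim g'$. There are boundedly many Latin squares, so one of them occurs for at least $\rho(\theta)n^{p_2}$ tuples $x$, for a suitable $\rho(\theta)>0$. It remains to check that $x$ is an $L$-connector from $e$ to each such $g'$.

The component has at most $L$ ordered edges. So it contains ordered edges $e'=f^0,f^1,\dots,f^L=g'$ in which consecutive terms differ in at most one entry. Given a marked tree, let $M$ be the union of its marked edges, and put
$$\lambda(v)=\min\{L,\ \max\{0,\operatorname{dist}(v,M)-1\}\}.$$
Send the root to $e$, and send each other vertex $v$ of colour $i$ to $f^{\lambda(v)}_i$.

On an edge that is marked or meets the root, $\lambda$ vanishes. Such an edge goes to a mixture of $e$ and $e'$, which is in $\mathcal Q$. On any other edge, the values of $\lambda$ differ by at most one. Such an edge goes to a mixture of some $f^j$ and $f^{j+1}$, which equals one of them. Finally, $\lambda=L$ on all $L$-far vertices. ∎

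### Condition (C)

We will choose $\alpha$ small enough that $(1-\alpha)^s\ge1/2$. Given $\xi$, choose $t\ge2s$ large and put $\theta=\xi/(4t^s)$. Let $\mathcal E$ be the set of $\theta$-rich edges. Lemma 5.2 gives (C1).

Let $|U|\ge(1-\alpha)n$. By (Z), a fixed vertex and $s-1$ random vertices of $U$ fail to form a central set with probability at most $2s^{-2}\le1/(4s)$. So by McDiarmid's inequality, a random tuple in $U^t$ has the following property with probability at least $1-\xi/2$:

- its entries are distinct, and for each entry at most a $1/(2s)$-fraction of the $s$-subsets containing it are not central.

By (R), it has the next property with probability at least $1-2t^s\theta=1-\xi/2$:

- $F(S)\subseteq\mathcal E$ for each of its central $s$-subsets $S$.

A tuple with both properties is balanced. Shift a given weighting so that its maximum is $0$, attained at $u$, and let $-W$ be the total weight. The $s$-subsets containing $u$ have average total weight $-W(s-1)/(t-1)$. All weights are non-positive, so some central subset $S$ has total weight at least
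$$-\frac{W(s-1)}{(1-\frac1{2s})(t-1)}\ge-\frac{Ws}t ,$$
where we used $t\ge2s$. Thus the mean weight of $S$ is at least that of the tuple. Averaging over the perfect fractional matching in (F2) gives an edge of $F(S)$ whose mean weight is at least that of $S$. This proves (C2).

### Condition (S)

Fix $\zeta>0$ with $(s!+2s^{k+2})\zeta<\rho_0/2$. A *witness* for $(u,Y)$ is a pair $(g,v)$ such that $g$ is a $\zeta$-rich edge, $v\in g\cap Y$, $u\notin g$, and $(g\setminus\{v\})\cup\{u\}$ is an edge.

Given $Y_0$ as in (S), define
$$Y_j=Y_{j-1}\cup\{u:(u,Y_{j-1})\text{ has at least }\zeta n^k\text{ witnesses}\}.$$

*There are many switchers.* Let $u\in Y_j\setminus Y_{j-1}$, $e'\in\mathcal Q$ and $i'\in[k]$. At least $\zeta n^k/2$ witnesses $(g,v)$ for $(u,Y_{j-1})$ are disjoint from $e'$. For each, Lemma 5.2 gives an ordering $g'$ with $g'_{i'}=v$, and at least $\rho(\zeta)n^{p_2}$ $L$-connectors $x$ from $e'$ to $g'$.

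An edge containing an $(L+1)$-far vertex consists of $L$-far vertices, so it is sent to $g'$. Hence $(g',x)$ is an $(L+1)$-switcher for $(e',i',u,Y_{j-1})$. This gives the required count for any $\alpha\le\zeta\rho(\zeta)/2$.

*We have $Y_s=V$.* Fix $u\in V$. Choose $x_1,\dots,x_s$ independently and uniformly, and let $S$ be their set. By (3), (G) and (Z), the following holds with probability at least $\rho_0/2$:

1. $x_1\in Y_0$, $S$ is central, $u\notin S$, and $S':=(S\setminus\{x_s\})\cup\{u\}$ is good.

We can also require:

2. Every edge of $F(S)$ is $\zeta$-rich.
3. For all $j\in[s]$ and $u'\in(S\cup\{u\})\setminus Y_j$, no witness for $(u',Y_{j-1})$ lies inside $S$.

Indeed, by (R) the probability that item 1 holds and item 2 fails is at most $s!\,\zeta$. For item 3, a vertex $u'\notin Y_j$ has fewer than $\zeta n^k$ witnesses. Sum over $j$, over the choice of $u'$ among $u,x_1,\dots,x_s$, and over the positions of the witness. This bounds the failure probability by $s(s+1)s^k\zeta$. By the choice of $\zeta$, some outcome has all three properties. Fix one.

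For $v\in S$ and $u'\in S\cup\{u\}$, write $v\Rightarrow u'$ if replacing $v$ by $u'$ turns some edge of $F(S)$ into a different edge of $H$. By items 2 and 3, if $v\in Y_{j-1}$ and $v\Rightarrow u'$, then $u'\in Y_j$.

Let $v\in S$. By (F1), (F3) and Lemma 5.1, an ordered edge of $F(S)$ with first entry $x_1$ is equivalent in $F(S)$ to one with first entry $v$. Following the first entry gives a directed path from $x_1$ to $v$ inside $S$. A shortest such path has at most $s-1$ steps. Hence $S\subseteq Y_{s-1}$.

Finally, $F(S)\cup F(S')$ is tightly connected by (F4), and it covers $u$ by (F1). Take a sequence of its edges, consecutive ones sharing $k-1$ vertices, from an edge of $F(S)$ to an edge containing $u$. The edges before the first one containing $u$ lie in $H[S]$, and hence in the component $F(S)$. So $v\Rightarrow u$ for some $v\in S$, and $u\in Y_s$.

Thus (S) and (C) hold for a small enough $\alpha$. Theorem 3.1 now gives Theorem 1.2 with $r=L+1$. ∎

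## 6. Lower bounds

*Proof of Corollary 1.3.* Theorem 1.2 gives $\mathrm{st}_d(k)\le\mathrm{hf}_d(k)$. The upper bounds then follow from the results of [7, 9] quoted in Section 1.

For the lower bounds we use the construction of Han and Zhao [3]. Fix $x\in(0,1)$, an integer $j$ with $|j-kx|<1$, and a set $X$ of $\lfloor xn\rfloor$ vertices. Let $H$ consist of all $k$-sets $e$ with $|e\cap X|\ne j$. Then
$$\delta_d(H)\ge\Big(1-\max_i\Pr(\mathrm{Bin}(k-d,x)=i)-o(1)\Big)\binom{n-d}{k-d}.$$

Along a tight path, $|e\cap X|$ changes by at most one at each step. So it is always at most $j-1$ or always at least $j+1$. A spanning tight path contains a matching that misses fewer than $k$ vertices. It would therefore force $|X|\le(j-1)n/k+O(1)$ or $|X|\ge(j+1)n/k-O(1)$, and both are false for large $n$.

So $H$ does not contain the spanning tight path, which is a $k$-tree with $\Delta_1=k$. Take $x=1/3$ when $k-d=2$ to obtain $5/9$. Take $x=1/2$ when $k-d=\ell$ is odd to obtain $q_\ell$, and note that $q_3=5/8$. ∎

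The last result adapts the examples in [5, 10]. It shows that the order $n/\log n$ cannot be improved in Theorem 1.1 or Theorem 1.2.

**Proposition 6.1.** For all $k\ge2$, $r\ge1$ and $\delta<1$ there is $C$ such that the following holds for large $n$. Some $n$-vertex $k$-graph with minimum codegree at least $\delta n$ omits an $n$-vertex $k$-tree $T$ with $b_r(T)\le Cn/\log n$.

*Proof.* Fix $q\in(0,1)$ with $1-q>\delta$, and put $h=\lfloor\log n/(2\log(1/q))\rfloor$. Take a tight path on $O(\log n)$ vertices containing $h$ sets of $k-1$ consecutive vertices, pairwise at distance more than $2r$. Attach all remaining vertices as leaves to these sets, as evenly as possible. The resulting tree has $b_r(T)\le n/h+O(\log n)$.

Let $H$ contain each $k$-set independently with probability $1-q$. With high probability its minimum codegree is at least $\delta n$.

For any $h$ disjoint $(k-1)$-sets, the number of other vertices forming an edge with none of them is binomial, with mean at least $\sqrt n/2$. By Chernoff's inequality, it is at least $\sqrt n/4$ except with probability $\exp(-\Omega(\sqrt n))$. There are at most $n^{kh}$ choices of the sets, so with high probability this holds for all of them. A copy of $T$ would give a choice with only $O(\log n)$ such vertices. ∎

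## References

1. J. Böttcher, J. Han, Y. Kohayakawa, R. Montgomery, O. Parczyk, Y. Person, *Universality for bounded degree spanning trees in randomly perturbed graphs*, Random Structures Algorithms 55 (2019).
2. Y. Chen, A. Lo, *Embedding loose trees in $k$-uniform hypergraphs*, arXiv:2502.04783.
3. J. Han, Y. Zhao, *Forbidding Hamilton cycles in uniform hypergraphs*, J. Combin. Theory Ser. A 143 (2016).
4. J. Komlós, G. N. Sárközy, E. Szemerédi, *Proof of a packing conjecture of Bollobás*, Combin. Probab. Comput. 4 (1995).
5. J. Komlós, G. N. Sárközy, E. Szemerédi, *Spanning trees in dense graphs*, Combin. Probab. Comput. 10 (2001).
6. R. Lang, N. Sanhueza-Matamala, *Minimum degree conditions for tight Hamilton cycles*, arXiv:2005.05291.
7. R. Lang, N. Sanhueza-Matamala, *A hypergraph bandwidth theorem*, arXiv:2412.14891.
8. R. Lang, M. Schacht, J. Volec, *Tight Hamiltonicity from dense links of triples*, 2024.
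9. H. Lin, G. Wang, J. Zhang, W. Zhou, *Large tight components and Dirac thresholds for tight Hamilton cycles*, arXiv:2610.38560.
10. M. Pavez-Signé, N. Sanhueza-Matamala, M. Stein, *Dirac-type conditions for spanning bounded-degree hypertrees*, arXiv:2012.09824.
11. Y. Pehova, K. Petrova, *Embedding loose spanning trees in 3-uniform hypergraphs*, arXiv:2301.09630.
12. J. Polcyn, C. Reiher, V. Rödl, B. Schülke, *On Hamiltonian cycles in hypergraphs with dense link graphs*, J. Combin. Theory Ser. B 150 (2021).
13. M. Rao, N. Sanhueza-Matamala, L. Sun, G. Wang, W. Zhou, *Degree conditions for spanning expansion hypertrees*, arXiv:2507.08324.
14. C. Reiher, V. Rödl, A. Ruciński, M. Schacht, E. Szemerédi, *Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs*, Proc. Lond. Math. Soc. 119 (2019).
15. V. Rödl, A. Ruciński, E. Szemerédi, *An approximate Dirac-type theorem for $k$-uniform hypergraphs*, Combinatorica 28 (2008).
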